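\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Artin--Mumford conic bundles over $\bZ$]{Brauer classes on Artin--Mumford conic bundles over $\bZ$ vanish at the real place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for a conic bundle of Artin--Mumford type over $\bP^2_\bZ$, the Brauer group of every proper model vanishes at all real points. Hence this group cannot produce a counterexample to the Hasse principle with everywhere good reduction over $\bQ$. Whether any such counterexample exists is not decided here.
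\end{abstract}

\maketitle

\section{Introduction}

By theorems of Fontaine and Abrashkin (\cite{Fon,Abr}) there is no nonzero abelian scheme over $\bZ$, and a smooth proper $\bZ$-scheme $X$ satisfies $h^{i,j}(X_\bQ)=0$ when $i\neq j$ and $i+j\leq 3$. Enriques surfaces over $\bZ$ do not exist either (\cite{Sch}). We refer to \cite{BMP} for a recent account of varieties with everywhere good reduction.

Their rational points are less well understood. Poonen asked whether every non-empty smooth proper $\bZ$-scheme has a section, and Buzzard observed that the quadric defined by the $E_8$ lattice has none, since it has no real point (\cite{Poo}). This leaves the question of whether the Hasse principle can fail, which to our knowledge is open. The role of primes of good reduction in the Brauer--Manin obstruction is studied in \cite{CTS13}. A class defined on all of $X$ vanishes at every $p$-adic point, so it can only obstruct through the real place. Conversely, a single real point at which an Azumaya algebra does not split is enough to build a counterexample, provided $X$ has points modulo every prime (Lemma \ref{l-criterion}).

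The first place to look for such an algebra is the construction of Artin and Mumford (\cite{AM}). Let $f\colon X_0\to\bP^2_\bZ$ be the conic bundle of a ternary quadratic form. We say that $f$ is \textit{of Artin--Mumford type} if the following hold.
\begin{enumerate}
\item The half-discriminant is a product $g_1\cdots g_r$ of $r\geq 2$ integral cubic forms, and the curves $D_i:=\{g_i=0\}$ are smooth and pairwise distinct over $\bQ$.
\item Let $Z:=\bigcup_{i\neq j}D_i\cap D_j$. For all $s\in Z$, every $D_i$ through $s$ is $\bZ$-smooth at $s$, and $f^{-1}(s)$ consists of two distinct lines defined over the residue field of $s$.
\item $X_0$ is $\bZ$-smooth outside $f^{-1}(Z)$.
\end{enumerate}
Above $Z$ the singularities of $X_0$ are \'etale locally of the form $xy=g_{i_1}\cdots g_{i_m}$, and these have small resolutions which are smooth over $\bZ$. Such conic bundles are therefore natural candidates for a counterexample among smooth proper algebraic spaces. We rule them out.

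\begin{theorem}\label{t-main}
Let $X_0\to\bP^2_\bZ$ be a conic bundle of Artin--Mumford type. Let $X$ be a proper algebraic space over $\bZ$ such that $X_\bQ$ is smooth, connected and birational to $X_{0,\bQ}$. Then every $\alpha\in\Br(X)$ vanishes at every point of $X(\bR)$. In particular, every adelic point of $X_\bQ$ is orthogonal to $\Br(X)$.
\end{theorem}

This is a partial result, and it does not settle the Hasse principle question. It concerns $\Br(X)$ rather than $\Br(X_\bQ)$, and it does not produce rational points. We also do not construct conic bundles satisfying (1)--(3).

The main point is that smoothness over $\bZ$ forces the discriminant of each $g_i$ to be a square up to sign. This is a local and integral version of the factorization, going back to Salmon, of the discriminant of a symmetric determinantal curve as a resultant-type invariant times a square (see \cite{PSV} for quartics).

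\section{Preliminaries}

\subsection{Notation and conventions}

\begin{itemize}
\item We write $\Br(X):=H^2_{\textup{\'et}}(X,\mathbb{G}_m)_{\textup{tors}}$. We refer to \cite{CTS21} for purity, for the local constancy of evaluation over local fields, and for the reciprocity law.
\item A \textit{ternary quadratic form} is a section $q$ of $\Sym^2(E^\vee)\otimes L$, with $E$ a vector bundle of rank three and $L$ a line bundle. Its \textit{half-discriminant} $\delta(q)$ is the section of $M:=L^{3}\otimes(\det E)^{-2}$ given locally by
\[
\delta(ax^2+by^2+cz^2+dyz+ezx+hxy)=4abc+deh-ad^2-be^2-ch^2.
\]
\item For a vector bundle $F$ on a smooth $\bZ$-scheme, $\cP^1(F)$ is the bundle of first order principal parts relative to $\bZ$, and $j^1u$ is the first jet of a section $u$.
\item If $u$ is a section of a vector bundle, $\mathbf{Z}(u)$ is its localized top Chern class, a cycle class on the zero scheme of $u$. We use intersection theory over $\bZ$ as in \cite[Sections 6.2, 14.1, 20.1, 20.2]{Ful}.
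\item A divisor on a smooth projective curve over $\bQ$ is \textit{odd} on a component of the real locus if, after base change to $\bR$, the multiplicities of the points of that component have odd sum.
\end{itemize}

\subsection{Plane cubics}

Let $\Delta$ be the discriminant of ternary cubic forms, an irreducible and primitive integral polynomial of degree $12$.

\begin{theorem}[\cite{ARVT}]\label{t-jac}
Let $g$ be a cubic form defining a smooth curve $D\subset\bP^2_\bQ$. Then the Jacobian of $D$ has a Weierstrass equation with discriminant $\pm\Delta(g)$.
\end{theorem}

Recall that $D(\bR)$ consists of a pseudoline and at most one oval. Any two pseudolines in $\bP^2(\bR)$ meet. A line section is odd on the pseudoline and is not odd on the oval.

\begin{lemma}\label{l-odd}
Let $D=\{g=0\}\subset\bP^2_\bQ$ be a smooth cubic with an oval. Suppose that $\pm\Delta(g)$ is a square and that the Jacobian $J$ of $D$ has a rational point of order two. Then $D$ has a divisor, disjoint from any given finite set of closed points, which is odd on both real components.
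\end{lemma}

\begin{proof}
Write $J$ as $y^2=P(x)$. Since $J(\bR)$ is homeomorphic to $D(\bR)$, the cubic $P$ has three real roots. Its discriminant is then positive, hence a square by Theorem \ref{t-jac}. As one root is rational, all three are. Thus there is $T\in J(\bQ)[2]$ outside the identity component of $J(\bR)$.

The obstruction to representing $T$ by a divisor over $\bQ$ lies in $\ker(\Br\bQ\to\Br D)$. It is killed by $2$, and also by $3$ because $D$ has a zero-cycle of degree three. Hence $T$ is the class of a divisor $z$, which we may move away from any finite set. Over $\bR$ we have $z\sim P_1-P_2$, with $P_1$ and $P_2$ on different components. A real rational function changes sign an even number of times along each component, so $z$ is odd on both.
\end{proof}

\subsection{Discriminants and the real place}

The next Lemma is the only step in the proof of Theorem \ref{t-main} which uses smoothness at the finite primes.

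\begin{lemma}\label{l-square}
Let $X_0\to\bP^2_\bZ$ be a conic bundle of Artin--Mumford type. Then $\pm\Delta(g_i)$ is a square for every $i$.
\end{lemma}

\begin{proof}
Set $g:=g_i$ and let $N$ be the zero scheme of $j^1g\in H^0(\cP^1(\cO(3)))$. It is supported on the non-smooth locus of $D_i\to\Spec\bZ$, so it lies over finitely many primes.

Let $B:=\bA^{10}_\bZ$ be the space of cubic forms, and let $\Sigma\subset\bP^2\times B$ be the zero scheme of the first jet, along $\bP^2$, of the universal cubic. As $\cO(3)$ is very ample, $\Sigma$ is a vector bundle of rank seven over $\bP^2_\bZ$. In characteristic zero a general singular cubic has exactly one singular point, hence the push-forward of $[\Sigma]$ to $B$ is $\operatorname{div}(\Delta)$. The refined pull-back of $[\Sigma]$ along the section $g\colon\Spec\bZ\to B$ is $\mathbf{Z}(j^1g)$. Since refined pull-back commutes with proper push-forward, $\mathbf{Z}(j^1g)$ pushes forward to $\operatorname{div}(\Delta(g))$ on $\Spec\bZ$. It is then enough to show that $\mathbf{Z}(j^1g)$ is divisible by two in $\operatorname{CH}_0(N)$.

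By (2), $N$ is contained in $U:=\bP^2_\bZ\setminus\bigcup_{j\neq i}D_j$. Let $q$ be the form defining $X_0$. Multiplication by $\prod_{j\neq i}g_j$ is an isomorphism $\cO(3)|_U\to M|_U$ taking $g$ to $\delta(q)$, thus $\mathbf{Z}(j^1g)=\mathbf{Z}(j^1\delta(q)|_U)$.

Let $H\to U$ be the total space of $\cP^1(\Sym^2(E^\vee)\otimes L)$, with its section $\sigma:=j^1q$. In local coordinates a point of $H$ is a point of $U$ together with three forms $(q_0,q_1,q_2)$, standing for a value and two partial derivatives. By the chain rule there is a section $\tau$ of the pull-back of $\cP^1(M)$ to $H$ with $\sigma^*\tau=j^1\delta(q)$, namely
\[
\tau=\bigl(\delta(q_0),\ d\delta_{q_0}(q_1),\ d\delta_{q_0}(q_2)\bigr).
\]
Let $H'\subset H$ be the set where no point $v$ of the projective plane satisfies $q_0(v)=0$, $\nabla q_0(v)=0$ and $q_1(v)=q_2(v)=0$. It is open by properness, and $\sigma$ factors through $H'$ by (3).

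Over an algebraically closed field of any characteristic, a form with $\delta(q_0)=0$ is equivalent to $xy$, $x^2$ or $0$. For $q_0=xy$ we have $d\delta_{q_0}(q')=-q'(0,0,1)$, so $\tau$ has no zero of this kind on $H'$. In the other two cases $d\delta_{q_0}=0$. Hence the zero set of $\tau$ on $H'$ is the locus $W$ where $q_0$ is geometrically the square of a linear form. The squaring map $\bA^3_\bZ\to\bA^6_\bZ$ is finite, so $W$ is irreducible of codimension three and its generic point has characteristic zero.

Near that point we may complete the square and write $\delta=a(4b'c'-d'^2)$, where $a$ is a unit and $W=\{b'=c'=d'=0\}$. The last two entries of $\tau$ have as linear terms two general linear forms in $b',c',d'$. These cut out a line on which $4b'c'-d'^2$ is nonzero. Thus the zero scheme of $\tau$ has length two along $W$. As $H'$ is regular we get $\mathbf{Z}(\tau)=2[W]$, whence
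\[
\mathbf{Z}(j^1g)=\sigma^!\mathbf{Z}(\tau)=2\,\sigma^![W].\qedhere
\]
\end{proof}

The following Lemma is not needed for Theorem \ref{t-main}, but it explains why one should ask for vanishing at \textit{all} real points. The use of $E_8$ is modelled on Buzzard's example.

\begin{lemma}\label{l-criterion}
Let $X$ be a connected, smooth and proper algebraic space over $\bZ$ with $X(\bF_p)\neq\emptyset$ for all $p$. Let $A$ be an Azumaya algebra on $X$ which does not split at some real point. Then there is a smooth projective morphism $Y\to X$, with geometrically connected fibers, such that $Y_\bQ$ violates the Hasse principle.
\end{lemma}

\begin{proof}
Let $n$ be the degree of $A$. The reduced trace form of $A$ is unimodular. At a real point it has signature $n$ if $A$ splits, and $-n$ otherwise. Hence the nonsingular quadratic form
\[
Q:=(A\otimes E_8)\perp E_8^{\,n}
\]
has signature $16n$ in the first case and $0$ in the second.

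The form $Q$ is the twist of a form $Q_0$ over $\bZ$ by a $\operatorname{PGL}_n$-torsor. The two families of maximal isotropic subspaces of $Q_0$ are defined over $\bZ$ by Minkowski's theorem, and $\operatorname{PGL}_n$ preserves each of them, being connected. Let $Y\to X$ be the twist of one family.

The image of $Y(\bR)$ is exactly the set where $A$ does not split, so $Y(\bR)\neq\emptyset$. By Lang's theorem and Hensel's lemma $Y(\bZ_p)\neq\emptyset$ for all $p$. A rational point of $Y$ would extend to a section, and give a class in $\Br(\bZ)=0$ which is nonzero over $\bR$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

Let $V$ be the smooth locus of $X_{0,\bQ}$. As $X_\bQ$ is proper, $\alpha$ is unramified at every codimension one point of $V$, hence it defines a class in $\Br(V)$ by purity.

Let $F$ be a $p$-adic field. Every $F$-point of $X$ extends to $\cO_F$ and $\Br(\cO_F)=0$, so $\alpha$ vanishes on $X(F)$. The $F$-points of a common dense open subset of $V$ and $X_\bQ$ are dense in $V(F)$, thus $\alpha$ vanishes on $V(F)$ as well. Denote by $\varepsilon\colon V(\bR)\to\bZ/2$ the evaluation of $\alpha$, which is locally constant. For every zero-cycle $\sum n_PP$ on $V$ the reciprocity law now reads
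\begin{equation}\label{e-rec}
\sum_P n_P\sum_{\iota\colon\bQ(P)\hookrightarrow\bR}\varepsilon(\iota P)=0.
\end{equation}
By density and continuity it is enough to show that $\varepsilon$ vanishes on a dense subset of $V(\bR)$.

Over $D_{i,\bQ}$ all fibers of $f$ are pairs of distinct lines. On $Z$ this is (2), and elsewhere it holds because $\delta(q)$ has nonzero differential. The two lines define an \'etale double cover $\widetilde D_i\to D_{i,\bQ}$. By (3), their point of intersection defines a morphism
\[
v_i\colon D_{i,\bQ}\setminus Z\to V.
\]
Call a component of $D_i(\bR)$ \textit{imaginary} if its points do not lift to $\widetilde D_i(\bR)$. By (2), an imaginary component meets no other $D_j$. Since $r\geq 2$ and pseudolines meet, it is an oval. Let $O$ be the union of all imaginary ovals.

At a point of $\bP^2(\bR)\setminus O$ the form $q$ is either definite or indefinite, and both conditions are open. Let $R$ be a connected component of $\bP^2(\bR)\setminus O$ on which $q$ is indefinite. As $Z(\bR)$ is finite, $R\setminus Z$ is connected. Over it the map on real points is proper with non-empty connected fibers, so its preimage in $V(\bR)$ is connected. Hence $\varepsilon$ takes a single value $\varepsilon(R)$ there. These preimages together are dense in $V(\bR)$, so we must show that $\varepsilon(R)=0$ for every such $R$.

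Note that $\varepsilon\circ v_i$ is constant on each component of $D_i(\bR)$, away from $Z$. Indeed, an imaginary oval avoids $Z$ and is connected, while any other component lies in a single $R$.

The pseudolines meet each other and avoid $O$, so they all lie in one component $R_0$, on which $q$ is indefinite. A general line section of $D_1$ is odd on the pseudoline only. Applying \eqref{e-rec} to its image under $v_1$ yields $\varepsilon(R_0)=0$.

Let now $R\neq R_0$. Its boundary contains a point $s$ of an imaginary oval $o\subset D_i(\bR)$. The only real point of $f^{-1}(s)$ is $v_i(s)$, so by properness it is a limit of real points lying over $R\setminus Z$. Thus $\varepsilon\circ v_i$ equals $\varepsilon(R)$ on $o$.

The cover $\widetilde D_i$ has real points over the pseudoline and none over $o$. It is therefore not induced by an \'etale $\bQ$-algebra, hence it is geometrically connected and gives a rational point of order two on the Jacobian of $D_{i,\bQ}$. By Lemmas \ref{l-square} and \ref{l-odd} there is a divisor $z$ on $D_{i,\bQ}$, disjoint from $Z$, which is odd on both $o$ and the pseudoline. Applying \eqref{e-rec} to $v_{i,*}z$ we obtain
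\[
\varepsilon(R)=\varepsilon(R_0)=0,
\]
which proves the theorem.

\begin{remark}
The argument is specific in two respects. First, it uses that a positive unit of $\bZ$ is a square. Over another number field Lemma \ref{l-square} would only show that $\Delta(g_i)$ generates the square of an ideal. Second, Lemma \ref{l-odd} uses that $D_i$ has a divisor of odd degree. We prove nothing about discriminant components of even degree, singular components, or varieties which are not conic bundles. By Lemma \ref{l-criterion}, one real point with a non-split Azumaya algebra in any of these cases would make the Hasse principle fail over $\bZ$, as long as the model is smooth, proper, and has points modulo every prime.
\end{remark}

\begin{thebibliography}{ARVT}

\bibitem[Abr]{Abr} V.~A. Abrashkin, \textit{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math. USSR-Izv. \textbf{35} (1990).

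\bibitem[AM]{AM} M.~Artin and D.~Mumford, \textit{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972).

\bibitem[ARVT]{ARVT} M.~Artin, F.~Rodriguez-Villegas and J.~Tate, \textit{On the Jacobians of plane cubics}, Adv. Math. \textbf{198} (2005).

\bibitem[BMP]{BMP} F.~Bernasconi, G.~Martin and Zs.~Patakfalvi, \textit{On surfaces with smooth projective models over $\bZ$}, arXiv:2601.13277.

\bibitem[CTS13]{CTS13} J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \textit{Good reduction of the Brauer--Manin obstruction}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \textit{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Fon]{Fon} J.-M. Fontaine, \textit{Il n'y a pas de vari\'et\'e ab\'elienne sur $\bZ$}, Invent. Math. \textbf{81} (1985).

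\bibitem[Ful]{Ful} W.~Fulton, \textit{Intersection theory}, second edition, Springer, 1998.

\bibitem[Poo]{Poo} B.~Poonen, \textit{Smooth proper scheme over $\bZ$}, MathOverflow question, with an answer by K.~Buzzard.

\bibitem[PSV]{PSV} D.~Plaumann, B.~Sturmfels and C.~Vinzant, \textit{Quartic curves and their bitangents}, J. Symbolic Comput. \textbf{46} (2011).

\bibitem[Sch]{Sch} S.~Schr\"oer, \textit{There is no Enriques surface over the integers}, Ann. of Math. (2) \textbf{197} (2023).

\end{thebibliography}

\end{document}
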